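\documentclass[english]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{algo}{Algorithm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\rcal}{\mathcal{R}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\TTC}{\mathrm{TTC}}
\newcommand{\ttc}{\mathrm{TTC}_{\succ}}

\begin{document}

\title{A Short Proof of the Maximality of Objective Indifferences\\ in Shapley-Scarf Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Top trading cycles (TTC) can be run on preferences with indifferences by fixing a tie-breaking rule in advance. Sandholtz and Tai show that the maximal domains on which every such mechanism is Pareto efficient, or core-selecting, are those in which all agents share the same indifferences. The same is true for group strategy-proofness among symmetric domains. We give a short, self-contained proof of these results. One blocking argument yields all three properties under shared indifferences. One market refutes them otherwise. It is built by pricing each house at the highest utility that any admissible preference gives it.
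\end{abstract}

\section{Introduction}

Dormitory rooms, school seats, and donor kidneys are often exchanged without money among people who already have a claim to one of them. \citet{SS74} model such markets with one indivisible house per agent and present Gale's \textit{top trading cycles} (TTC) algorithm. When preferences are strict, TTC finds the unique core allocation \citep{RP77}. It cannot be manipulated by an individual \citep{Roth82} or by a coalition \citep{Bird84,ST24}.

Strictness fails as soon as two houses are copies of each other. A common remedy is to fix a tie-breaking order for each agent and run TTC on the resulting strict rankings \citep{Ehlers14}. With arbitrary indifferences, this procedure can be inefficient, can miss a non-empty core, and can be manipulated by a group. \citet{ST26} determine when these failures are avoided. They call indifferences \textit{objective} if every admissible preference has the same indifference classes. They prove that objective indifferences domains are exactly the maximal domains on which all fixed tie-breaking rules give Pareto efficiency, and likewise for core selection. For group strategy-proofness they obtain the same answer among symmetric domains.

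This paper reproves all three characterizations at full strength. Most of the length of the original proof goes to showing that the properties fail when one preference ties two houses $a$ and $b$ and another does not. If the owners of $a$ and $b$ are alone in the market, the failure is evident: tie-breaking can prevent a swap that helps one and does not hurt the other. The difficulty is to give the other agents preferences, from a domain about which nothing else is known, so that they neither disturb this pair nor help to block the swap.

We solve this problem by choosing prices first and preferences second. Represent each admissible preference by a suitably normalized utility function, and price each house at the highest utility it receives. Then give each of the other agents a preference that values his own house at its full price. These agents keep their houses under TTC, and adding up prices shows that no coalition can block the swap.

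Several ingredients come from earlier work. The theorems, the plan of embedding a two-agent example, and the use of tie-breaking orders in which each agent comes first are due to \citet{ST26}. Our Lemma~\ref{lem:first} states once the counting argument that they use separately for efficiency and for core selection. For strict preferences it goes back to \citet{RP77}. Lemma~\ref{lem:prices} is the classical argument that supporting prices rule out blocking, applied to the prices of Gale's construction; see \citet{SS74} and \citet{RP77}, and see \citet{Wako84} and \citet{QW04} for the core under indifferences. Deriving incentive properties from the core is also an established idea \citep{Demange87,Sonmez99,Takamiya03}. More recently, \citet{Klaus26} uses the results of \citet{ST26} in showing that known axiomatizations of TTC do not extend to objective indifferences. We know of no proof of the maximality theorems other than the original.

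The proof here is simpler in two ways. First, the priced market of Lemma~\ref{lem:market} serves all three properties. It replaces the original no-trade lemma, the extremal choice of a pair of houses and the three claims that establish core membership, and the separate profile and two further claims for group manipulation. Second, we obtain group strategy-proofness from the same blocking lemma as the other two properties. This removes the auxiliary preference profile, the appeal to monotonicity of TTC, and the lemma imported from \citet{ST24}. No outside result is used, not even the classical facts about TTC with strict preferences.

Sections~\ref{sec:model} and~\ref{sec:ttc} define the model and the mechanisms. Section~\ref{sec:results} states the theorems and illustrates the construction, and Section~\ref{sec:concl} concludes. The complete proof is in \ref{app:proofs}.

\section{Model}\label{sec:model}

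Fix a finite set $N$ of $n$ agents and a set $H$ of $n$ houses, each agent owning one. We name each house after its owner, so that agent $i$ owns house $i$. An \textbf{allocation} is then a permutation $x$ of $N$, where $x_i$ is the house that $i$ receives. The endowment $w$ is the identity.

A preference $R_i$ is a complete and transitive relation on $H$, with strict part $P_i$ and indifference part $I_i$. A \textbf{domain} $\rcal$ is a set of preferences, and profiles are drawn from $\rcal^n$. For a partition $\hcal$ of $H$ into \textbf{blocks}, the \textbf{objective indifferences domain} $\rcal(\hcal)$ consists of all preferences whose indifference classes are exactly the blocks of $\hcal$. Strict preferences are the case in which every block is a singleton.

\subsection{Mechanisms}

\begin{defn}
At a profile $R$, a coalition $Q\subseteq N$ \textbf{blocks} an allocation $y$ via an allocation $z$ if $z(Q)=Q$ and $z_iR_iy_i$ for all $i\in Q$, with at least one strict preference. The \textbf{core} is the set of allocations that no coalition blocks.
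\end{defn}

A \textbf{mechanism} $f$ assigns an allocation to each profile in $\rcal^n$. Three axioms are of interest.

\smallskip
\noindent\textbf{Pareto efficiency (PE).} At no $R\in\rcal^n$ is $f(R)$ blocked by the grand coalition $N$.

\smallskip
\noindent\textbf{Core-selecting (CS).} At each $R\in\rcal^n$ with a non-empty core, $f(R)$ belongs to the core.

\smallskip
\noindent\textbf{Group strategy-proofness (GSP).} There are no $Q\subseteq N$ and $R,R'\in\rcal^n$, agreeing outside $Q$, such that $f_i(R')R_if_i(R)$ for all $i\in Q$, with at least one strict preference.

\subsection{Maximality}

\begin{defn}
A domain is \textbf{maximal} for an axiom and a class of mechanisms if every mechanism in the class satisfies the axiom on it, and this is true of no strictly larger domain.
\end{defn}

\begin{defn}
A domain is \textbf{symmetric} if, whenever one of its members strictly prefers $h$ to $h'$, another strictly prefers $h'$ to $h$. It is \textbf{symmetric-maximal} for an axiom and a class of mechanisms if it is symmetric, every mechanism in the class satisfies the axiom on it, and this is true of no strictly larger symmetric domain.
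\end{defn}

\section{Top trading cycles with fixed tie-breaking}\label{sec:ttc}

\begin{algo}[Top trading cycles]
Take a strict profile and let $N_1=N$. At step $k$, each agent in $N_k$ points to the owner of his best house in $N_k$. Choose a cycle $S_k$, possibly a single agent pointing to himself. Each member of $S_k$ receives the house of the agent he points to. Set $N_{k+1}=N_k\setminus S_k$, and stop when no agent is left.
\end{algo}

A \textbf{run} is one execution of the algorithm. Its outcome $x$ satisfies $x(S_k)=S_k$ and $x(N_k)=N_k$ for every $k$. As is well known, and as we check in \ref{app:proofs}, all runs at a strict profile $R$ have the same outcome, written $\TTC(R)$.

A \textbf{tie-breaking profile} $\succ$ gives each agent $i$ a strict order $\succ_i$ on $N$, and hence on $H$. Let $R_{i,\succ}$ be the strict preference that follows $P_i$ and settles the ties of $R_i$ by $\succ_i$, and let $R_\succ=(R_{i,\succ})_{i\in N}$. The mechanism $\ttc$ is defined by $\ttc(R)=\TTC(R_\succ)$. By ``$\ttc$ mechanisms'' we mean the class obtained as $\succ$ ranges over all tie-breaking profiles.

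\section{Results}\label{sec:results}

The two theorems below are Theorems 1 and 2 of \citet{ST26}.

\subsection{Pareto efficiency and core-selecting}

\begin{thm}\label{thm:pecs}
For a domain $\rcal$, these conditions are equivalent:
\begin{enumerate}
\item $\rcal=\rcal(\hcal)$ for some partition $\hcal$.
\item $\rcal$ is maximal for PE and the $\ttc$ mechanisms.
\item $\rcal$ is maximal for CS and the $\ttc$ mechanisms.
\end{enumerate}
\end{thm}
\begin{proof}
See \ref{app:pecs}.
\end{proof}

Under objective indifferences, any allocation that differs in welfare from the $\ttc$ outcome is blocked by the first trading cycle in which the two differ. Both properties follow. The next example shows the market that we use for the converse.

\begin{example}\label{ex:market}
Let $N=\{a,b,c,d,e\}$, and let the domain consist of the three preferences represented below. The first ties $a$ and $b$, and the other two rank them in opposite ways. Each utility function is zero at the better of $a$ and $b$. The price $p$ is the maximum of each column.
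\[
\begin{array}{c|rrrrr}
 & a & b & c & d & e\\ \hline
u_\alpha & 0 & 0 & 1 & 0 & -1\\
u_\beta & 0 & -0.4 & -0.6 & 0.2 & -0.2\\
u_\gamma & -1 & 0 & -2 & -3 & -4\\ \hline
p & 0 & 0 & 1 & 0.2 & -0.2\\
\text{owner's preference} & R_\alpha & R_\beta & R_\alpha & R_\beta & R_\beta
\end{array}
\]
Agents $c$, $d$, and $e$ are given the preferences that attain the prices of their houses. If each agent breaks ties in his own favor, the agents leave with their own houses in the order $c,d,a,e,b$. Yet a swap between $a$ and $b$ is a Pareto improvement. After the swap, every agent's utility equals the price of his endowment. Since no house gives anyone more utility than its price, no coalition can block.
\end{example}

\subsection{Group strategy-proofness}

\begin{thm}\label{thm:gsp}
A domain $\rcal$ is symmetric-maximal for GSP and the $\ttc$ mechanisms if and only if $\rcal=\rcal(\hcal)$ for some partition $\hcal$.
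\end{thm}
\begin{proof}
See \ref{app:gsp}.
\end{proof}

Under objective indifferences, no report changes how an agent's ties are broken. Consequently, if a joint misreport changed the outcome without hurting any of its participants, a truthful trading cycle would block the new outcome at the \emph{reported} tie-broken preferences. That is impossible for TTC. The converse needs no new market. In Example~\ref{ex:market}, agent $a$ can bring about the swap by reporting $R_\gamma$, which costs him nothing and benefits $b$.

\section{Conclusion}\label{sec:concl}

The three characterizations coincide because they rest on the same two facts. When ties are shared, the trading cycles block every allocation with different welfare. When a tie is disputed, prices isolate the two owners concerned from the rest of the market.

The proof also shows where symmetry enters: it is needed only for one disputed pair of houses. It cannot simply be dropped, as a two-agent example in \citet{ST26} shows. We do not characterize the asymmetric domains on which all $\ttc$ mechanisms are group strategy-proof.

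\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
\renewcommand{\thesubsection}{Appendix \Alph{section}.\arabic{subsection}}

\section{Proofs}\label{app:proofs}

Both theorems follow from three lemmas. The first two apply to an arbitrary run.

\begin{lem}\label{lem:first}
Let $R\in\rcal(\hcal)^n$, let $x$ be the outcome of a run at $R_\succ$, and let $y$ be any allocation. Either $x_iI_iy_i$ for all $i$, or some cycle of the run blocks $y$ via $x$ at $R$.
\end{lem}
\begin{proof}
If the first alternative fails, let $S_k$ be the first cycle containing an agent $j$ for whom $x_j$ and $y_j$ lie in different blocks. Each agent outside $N_k$ draws from the same block under $x$ and $y$. So $y(N_k)$ and $x(N_k)=N_k$ contain equally many houses from each block. For every $i\in S_k$, therefore, $y_i$ shares a block with a house still present at step $k$, and so $x_iR_iy_i$. The preference is strict for $j$.
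\end{proof}

\begin{lem}\label{lem:prices}
An allocation $y$ is in the core if there are prices $p:H\to\mathbb{R}$ such that, for all $i$ and $h$,
\[
hR_iy_i\implies p(h)\ge p(i)\qquad\text{and}\qquad hP_iy_i\implies p(h)>p(i).
\]
In particular, the outcome of any run at a strict profile is in the core of that profile.
\end{lem}
\begin{proof}
If $Q$ blocks $y$ via $z$, then $\sum_{i\in Q}p(z_i)>\sum_{i\in Q}p(i)$, which contradicts $z(Q)=Q$. For the outcome of a run, price the houses of $S_k$ at $-k$. An agent in $S_k$ receives a house in $S_k$, and every house he prefers to it left at an earlier step.
\end{proof}

At a strict profile, the outcome of a run is thus unblocked, and every other allocation is blocked by Lemma~\ref{lem:first} with singleton blocks. Hence all runs have the same outcome, and we may remove cycles in any convenient order.

\begin{lem}\label{lem:market}
Suppose $R_\alpha,R_\beta\in\rcal$ satisfy $aI_\alpha b$ and $aP_\beta b$. Let each $\succ_i$ rank $i$ first. Let $y$ be the allocation in which $a$ and $b$ swap houses and everyone else keeps his own. Then there is $R\in\rcal^n$, with $R_a=R_\alpha$ and $R_b=R_\beta$, such that:
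\begin{enumerate}
\item[(i)] $y$ is in the core at $R$;
\item[(ii)] $\ttc(R)=w$;
\item[(iii)] if $a$ alone changes his report, to some $R_\gamma\in\rcal$ with $bP_\gamma a$, then $a$ and $b$ swap under $\ttc$.
\end{enumerate}
\end{lem}
\begin{proof}
Represent each $R_\rho\in\rcal$ by an integer-valued utility function $u_\rho$ with $\max\{u_\rho(a),u_\rho(b)\}=0$. Then divide $u_\beta$ alone by a large constant, so that $u_\beta>-1$ everywhere. Define
\[
p(h)=\max_{R_\rho\in\rcal}u_\rho(h).
\]
Since $u_\alpha(a)=u_\alpha(b)=0$, we have $p(a)=p(b)=0$. Give $R_\alpha$ to $a$, give $R_\beta$ to $b$, and give each other agent $i$ a preference $R_\rho$ with $u_\rho(i)=p(i)$. Writing $u_i$ for the utility function that agent $i$ is given, we have
\begin{equation}\label{eq:envelope}
u_i(h)\le p(h)\quad\text{and}\quad u_i(y_i)=p(i)\qquad\text{for all $i$ and $h$.}
\end{equation}
Every agent with $p(i)<0$ is given $R_\beta$, because $-1<u_\beta(i)\le p(i)<0$ shows that $p(i)$ is not an integer.

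If $hR_iy_i$, then \eqref{eq:envelope} gives $p(h)\ge u_i(h)\ge u_i(y_i)=p(i)$, and the middle inequality is strict if $hP_iy_i$. So (i) follows from Lemma~\ref{lem:prices}.

Whatever $a$ reports, begin the run by removing the agents $i\notin\{a,b\}$ with $p(i)\ge0$, one at a time in order of decreasing price. At $i$'s turn no remaining house costs more than $p(i)$. By \eqref{eq:envelope} his own house is among his favorites, so he does point to himself. After these steps, every remaining house other than $a$ and $b$ has a negative price, and hence negative utility under every preference in $\rcal$.

If $a$ reports $R_\alpha$, he now points to himself and leaves. All who remain have the preference $R_\beta$, so at each later step the owner of an $R_\beta$-best remaining house points to himself. This proves (ii). If $a$ reports $R_\gamma$, then $b$ is his only favorite among the remaining houses, while $a$ is the only favorite of agent $b$. They point to each other, which proves (iii).
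\end{proof}

Two observations connect these lemmas to maximality. First, if $\rcal$ is contained in no $\rcal(\hcal)$, then two of its members have different indifference classes. Some pair of houses is then tied by one and strictly ranked by the other, so Lemma~\ref{lem:market} applies. Second, the domains $\rcal(\hcal)$ are non-empty and pairwise disjoint, so none contains another.

\subsection{Pareto efficiency and core-selecting}\label{app:pecs}

\noindent\textbf{Theorem~\ref{thm:pecs}} (restated). \emph{For $\ttc$ mechanisms, the maximal domains for PE and the maximal domains for CS are exactly the domains $\rcal(\hcal)$.}

\begin{proof}
Let $R\in\rcal(\hcal)^n$ and $x=\ttc(R)$. An allocation $y$ that Pareto dominates $x$ satisfies neither alternative of Lemma~\ref{lem:first}, so PE holds. If $y$ is in the core, the first alternative must hold. Every agent is then indifferent between $x$ and $y$, so $x$ is in the core too, and CS holds.

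If $\rcal$ is contained in no $\rcal(\hcal)$, take $R$, $\succ$, and $y$ from Lemma~\ref{lem:market}. The outcome $w$ is Pareto dominated by $y$, since $b$ gains and everyone else is indifferent. So PE fails and $w$ is outside the core. The core contains $y$, so CS fails as well.

Thus, for either axiom, the domains on which all $\ttc$ mechanisms satisfy it are exactly the subsets of the domains $\rcal(\hcal)$. The maximal ones are the domains $\rcal(\hcal)$ themselves.
\end{proof}

\subsection{Group strategy-proofness}\label{app:gsp}

\noindent\textbf{Theorem~\ref{thm:gsp}} (restated). \emph{For $\ttc$ mechanisms, the symmetric-maximal domains for GSP are exactly the domains $\rcal(\hcal)$.}

\begin{proof}
Let $R,R'\in\rcal(\hcal)^n$ agree outside $Q$, and put $x=\ttc(R)$ and $y=\ttc(R')$. Suppose $y_iR_ix_i$ for all $i\in Q$. We show that $y=x$, which gives GSP.

If $y\ne x$, apply Lemma~\ref{lem:first} to the strict profile $R_\succ$, with singleton blocks. It gives a cycle $S$ that blocks $y$ via $x$ at $R_\succ$. We claim that each $i\in S$ compares $x_i$ and $y_i$ in the same way under $R'_{i,\succ}$ as under $R_{i,\succ}$. This is clear if $i\notin Q$. If $i\in Q$, then $x_iR_iy_i$ by blocking and $y_iR_ix_i$ by assumption. So $x_i$ and $y_i$ lie in one block, and both rankings compare them by $\succ_i$. Hence $S$ also blocks $y=\TTC(R'_\succ)$ at $R'_\succ$, contrary to Lemma~\ref{lem:prices}.

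If $\rcal$ is symmetric and contained in no $\rcal(\hcal)$, take $R$ and $\succ$ from Lemma~\ref{lem:market}. Symmetry supplies $R_\gamma\in\rcal$ with $bP_\gamma a$. By (ii) and (iii), agent $a$ obtains house $b$ in place of his own by reporting $R_\gamma$, and agent $b$ then obtains house $a$ in place of his own. The first is indifferent and the second gains, so the coalition $\{a,b\}$ violates GSP.

Thus the symmetric domains on which all $\ttc$ mechanisms are GSP are exactly the symmetric subsets of the domains $\rcal(\hcal)$. Each $\rcal(\hcal)$ is itself symmetric, being closed under reversal of preferences. So these are the symmetric-maximal domains.
\end{proof}

\end{document}
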